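\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,dsfont,indentfirst}
\usepackage[numbers,sort&compress]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\one}{\mathds{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\title{A Necessary and Sufficient Criterion for the Separability of Anticorrelated States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Qiao expressed bipartite separability as the existence of a factorization of the correlation matrix into Bloch vectors, which then has to be found. We show that any real factorization obeying one eigenvalue inequality can be turned into an explicit separable decomposition. The inequality is necessary and sufficient, in every dimension, for all exchange-invariant states with negative semidefinite covariance matrix. For these states, which have full dimension among the exchange-invariant ones, positive partial transposition is therefore equivalent to separability. Allowing a single positive eigenvalue makes the problem NP-hard. For arbitrary states we obtain a semidefinite sufficient test that contains those of de Vicente and of Gurvits and Barnum. It shows that $\one-X$ is separable whenever $X$ is Hermitian with operator Schmidt rank $l$ and operator norm at most $1/\sqrt l$. This radius does not depend on the local dimensions, and it is optimal when $l$ is a square.
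\end{abstract}

\section{Introduction}

To use entanglement as a resource one must be able to recognize it. A state $\rho$ on $\mathbb C^N\otimes\mathbb C^M$ is separable \cite{Werner} if
\begin{equation}
\rho=\sum_i p_i\,\rho_i^{(A)}\otimes\rho_i^{(B)}
\end{equation}
for some probabilities $p_i$ and local states $\rho_i^{(A)},\rho_i^{(B)}$. Positive partial transposition (PPT) is necessary for this \cite{Peres}, and it is sufficient for $2\times2$ and $2\times3$ systems \cite{HHH}. The general problem is NP-hard \cite{Gurvits,Gharibian}. Recent algorithms \cite{Malavolta,JWX} solve it up to a prescribed distance and do not locate the boundary exactly.

Following de Vicente \cite{Vicente}, Li and Qiao \cite{LQ,LQ2} studied the problem in the Bloch representation. They wrote the correlation matrix as a product of two factors, and described the possible singular values of the factors by the multiplicative Horn inequalities. Their criterion also requires the columns of the factors to come from physical states, and the inequalities do not decide this. For example, the Werner states with $\phi=1$ and $\phi=2/N-1$ in Ref.~\cite{LQ} have the same singular values, but for $N\ge3$ only the first is separable.

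In arbitrary dimension, exact tests that need no such search are known mainly under a large local symmetry \cite{Werner,VW,JM,SN} or a low rank. The latter cases include low matrix rank \cite{HLVC}, operator Schmidt rank two \cite{Cariello,DDN}, and operator Schmidt rank three when one party is a qubit \cite{Cariello,VM}. Exchange symmetry alone is not enough. On the symmetric subspace, PPT is equivalent to a \emph{positive} semidefinite covariance matrix, and it does not imply separability \cite{TG}. The standard sufficient tests for general states are the Ky Fan norm bound \cite{Vicente,LQ} and the separable balls \cite{GB}. The largest ball in operator norm has radius $1/\min(N,M)$ \cite{RW}, so it shrinks to a point as the dimensions grow.

In this work we replace the requirement on the columns by one eigenvalue inequality (Theorem~\ref{th:fact}). The result is a necessary and sufficient criterion, with an explicit decomposition, for exchange-invariant states with \emph{negative} semidefinite covariance matrix (Theorem~\ref{th:exact}). This family has $N^2(N^2+1)/2-1$ parameters, and no local symmetry or rank bound is assumed. For all other states the test is sufficient, and it gives separable neighbourhoods controlled by the rank of the correlations instead of the dimension (Theorem~\ref{th:gamma}). We do not obtain an efficient exact test for all states. Theorem~\ref{th:hard} shows that, unless $\mathrm P=\mathrm{NP}$, none exists even when the covariance matrix has a single positive eigenvalue.

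\section{The separability of bipartite mixed states}

\subsection{The Bloch representation and the covariance matrix}

We call an operator separable if it is a finite sum of tensor products of positive semidefinite operators. Its operator Schmidt rank is the least number of arbitrary tensor products that sum to it. The Schatten $p$-norm is written $\|\cdot\|_p$.

Let $\lambda_\mu$ and $\sigma_\nu$ be the generators of SU($N$) and SU($M$), with $\Tr[\lambda_\mu\lambda_\nu]=\Tr[\sigma_\mu\sigma_\nu]=2\delta_{\mu\nu}$. A state has local Bloch vectors $a_\mu=\langle\lambda_\mu\otimes\one\rangle$, $b_\nu=\langle\one\otimes\sigma_\nu\rangle$ and correlation matrix $\mathcal T_{\mu\nu}=\langle\lambda_\mu\otimes\sigma_\nu\rangle$. In terms of the covariance matrix $\mathcal C=\mathcal T-\vec a\,\vec b^{\,\T}$,
\begin{equation}
\rho=\rho_A\otimes\rho_B+\frac14\sum_{\mu,\nu}\mathcal C_{\mu\nu}\,\lambda_\mu\otimes\sigma_\nu\;.
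\end{equation}
In the normal form of Ref.~\cite{LQ} one has $\mathcal C=\mathcal T$, but we do not assume this form. After restricting to the supports of the reduced states $\rho_A$ and $\rho_B$, define $X$ by
\begin{equation}
(\rho_A\otimes\rho_B)^{-1/2}\rho\,(\rho_A\otimes\rho_B)^{-1/2}=\one-X\;.\label{eq:X}
\end{equation}
Then $\rho$ is separable, or PPT, exactly when $\one-X$ is. The operator Schmidt rank of $X$ is $l=\operatorname{rank}\mathcal C$. Every real factorization $-\mathcal C=\sum_i\vec r_i\vec s_i^{\,\T}$ gives $X=\sum_iA_i\otimes B_i$ with the Hermitian operators
\begin{equation}
A_i=\tfrac12\rho_A^{-1/2}(\vec r_i\cdot\vec\lambda)\rho_A^{-1/2}\;,\qquad
B_i=\tfrac12\rho_B^{-1/2}(\vec s_i\cdot\vec\sigma)\rho_B^{-1/2}\;.\label{eq:AB}
\end{equation}
Here $\vec r_i$ and $\vec s_i$ need not be Bloch vectors of states.

For $N=M$, we call $\rho$ \emph{anticorrelated} if it is invariant under exchange of the particles and
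\begin{equation}
\langle Y\otimes Y\rangle\le\langle Y\otimes\one\rangle^2\quad\text{for every Hermitian }Y.
\end{equation}
Equivalently, $\vec a=\vec b$ and $\mathcal C=\mathcal C^\T\le0$.

\begin{observation}\label{ob}
The operator Schmidt rank of $\rho$ is $l+1$. If $\rho$ is exchange invariant, the quadratic form $Y\mapsto\Tr[\rho\,(Y\otimes Y)]$ has exactly one more positive eigenvalue than $\mathcal C$.
\end{observation}

Indeed, the bilinear form $\Tr[\rho\,(Y\otimes Y')]$ has the matrix $1\oplus\mathcal C$ in the bases $\{\one,\lambda_\mu-a_\mu\one\}$ and $\{\one,\sigma_\nu-b_\nu\one\}$. Thus the anticorrelated states are precisely the states of the form $P\otimes P-\sum_iY_i\otimes Y_i$ with Hermitian $P$ and $Y_i$.

\subsection{The criterion of separability}

For a finite family $\mathbf A=(A_i)$ of Hermitian matrices, let
\begin{equation}
\Lambda(\mathbf A)=\text{the largest eigenvalue of }\sum_iA_i\otimes A_i^\T\;.
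\end{equation}
This is the square of the norm that defines Pisier's operator Hilbert space $OH$ \cite{Pisier}. We need two lemmas. The first is a case of the Perron--Frobenius theory of positive maps \cite{EHK}, and we include its short proof.

\begin{lemma}\label{le:PF}
Let $\Psi(Y)=\sum_iA_iYA_i$. Then
\begin{equation}
\Lambda(\mathbf A)=\max\Big\{\sum_i\Tr[A_iKA_iK]:K\ge0,\ \Tr K^2=1\Big\}\;,\label{eq:var}
\end{equation}
and there is a positive definite $D$ with $\Psi(D)\le\Lambda(\mathbf A)D$. Any positive definite eigenvector of $\Psi$ has eigenvalue $\Lambda(\mathbf A)$.
\end{lemma}

\pf The matrix of $\Psi$ is $\sum_iA_i\otimes A_i^\T$. The map is self-adjoint and preserves Hermiticity, so its largest eigenvalue has a Hermitian eigenvector $Y$. Let $Y_\pm$ be the positive and negative parts of $Y$. Since $\Tr[Y_+\Psi(Y_-)]\ge0$, the Rayleigh quotient of $K=Y_++Y_-$ is at least that of $Y$. This proves Eq.~(\ref{eq:var}) and $\Psi(K)=\Lambda(\mathbf A)K$. A positive definite eigenvector is not orthogonal to $K$, so it has the same eigenvalue.

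If $Kv=0$, then $\sum_i\|K^{1/2}A_iv\|^2=0$. Hence $\ker K$ is invariant under the Hermitian $A_i$, and they are block diagonal on $\operatorname{ran}K\oplus\ker K$. By Eq.~(\ref{eq:var}), restriction to $\ker K$ does not increase $\Lambda$. Induction on the dimension gives a suitable $D'$ on $\ker K$, and we take $D=K\oplus D'$. Q.E.D.

The second lemma is the main step. For $D>0$ and Hermitian $A$, let $F_D(A)$ be the solution $F$ of $DF+FD=2ADA$. In an eigenbasis of $D$, with eigenvalues $d_x$,
\begin{equation}
F_D(A)_{xz}=\sum_y\frac{2d_y}{d_x+d_z}A_{xy}A_{yz}\;.\label{eq:F}
\end{equation}

\begin{lemma}\label{le:key}
For all Hermitian $A,B$ and all positive definite $D,E$, the operator
\begin{equation}
\Sigma(A,B)=F_D(A)\otimes\one+\one\otimes F_E(B)-2A\otimes B
\end{equation}
is separable.
\end{lemma}

\pf Work in eigenbases of $D$ and $E$, with eigenvalues $d_x$ and $e_u$. Put
\begin{equation}
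c_{xy}=\frac12\Big(\frac{d_x}{d_y}+\frac{d_y}{d_x}\Big)\;,\qquad
c'_{uv}=\frac12\Big(\frac{e_u}{e_v}+\frac{e_v}{e_u}\Big)\;,
\end{equation}
and let $\mathcal V$ be the set of all these numbers. The Cauchy matrix $1/(c+c')=\int_0^\infty e^{-tc}e^{-tc'}dt$, indexed by $c,c'\in\mathcal V$, is positive semidefinite. So there are real functions $f_1,\dots,f_{|\mathcal V|}$ with
\begin{equation}
\sum_kf_k(c)f_k(c')=\frac1{c+c'}\qquad(c,c'\in\mathcal V)\;.\label{eq:Cauchy}
\end{equation}
Define Hermitian matrices $S_k,S'_k$ by
\begin{equation}
(S_k)_{xy}=f_k(c_{xy})A_{xy}\;,\qquad(S'_k)_{uv}=f_k(c'_{uv})B_{uv}\;,
\end{equation}
with spectral decompositions $S_k=\sum_ssP_{k,s}$ and $S'_k=\sum_ttQ_{k,t}$. Put $Z_k=D^{-1}S_kD$ and $Z'_k=E^{-1}S'_kE$. We claim that
\begin{align}
\Sigma(A,B)={}&\sum_{k,t}(Z_k-t\one)(Z_k-t\one)^\dagger\otimes Q_{k,t}\nonumber\\
&+\sum_{k,s}P_{k,s}\otimes(Z'_k-s\one)(Z'_k-s\one)^\dagger\;.\label{eq:dec}
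\end{align}
Every factor on the right is positive semidefinite, so the claim proves the lemma.

The right side expands to
\begin{align}
&\sum_k(Z_kZ_k^\dagger+S_k^2)\otimes\one+\one\otimes\sum_k(Z'_kZ_k^{\prime\dagger}+S_k^{\prime2})\nonumber\\
&\qquad-\sum_k\big[(Z_k+Z_k^\dagger)\otimes S'_k+S_k\otimes(Z'_k+Z_k^{\prime\dagger})\big]\;.
\end{align}
We have $(Z_k+Z_k^\dagger)_{xy}=2c_{xy}(S_k)_{xy}$, and likewise for $Z'_k$. By Eq.~(\ref{eq:Cauchy}), the last sum has entries
\begin{equation}
2(c_{xy}+c'_{uv})\sum_kf_k(c_{xy})f_k(c'_{uv})A_{xy}B_{uv}=2A_{xy}B_{uv}\;,
\end{equation}
so it equals $2A\otimes B$. Next, $Z_kZ_k^\dagger=D^{-1}S_kD^2S_kD^{-1}$, and Eq.~(\ref{eq:Cauchy}) gives
\begin{equation}
\sum_k(Z_kZ_k^\dagger+S_k^2)_{xz}=\sum_y\Big(\frac{d_y^2}{d_xd_z}+1\Big)\frac{A_{xy}A_{yz}}{c_{xy}+c_{yz}}\;.
\end{equation}
This agrees with Eq.~(\ref{eq:F}), because
\begin{equation}
c_{xy}+c_{yz}=\frac{d_x+d_z}{2d_y}\Big(1+\frac{d_y^2}{d_xd_z}\Big)\;.
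\end{equation}
The same calculation on the second particle gives $F_E(B)$. Q.E.D.

\begin{theorem}\label{th:fact}
Let $X=\sum_{i=1}^LA_i\otimes B_i$ with Hermitian $A_i$ and $B_i$. If
\begin{equation}
\Lambda(\mathbf A)\,\Lambda(\mathbf B)\le1\;,\label{eq:crit}
\end{equation}
then $\one-X$ and $\one+X$ are separable.
\end{theorem}

\pf If either factor in Eq.~(\ref{eq:crit}) vanishes, then $X=0$ by Eq.~(\ref{eq:var}). Otherwise rescale $A_i\to tA_i$, $B_i\to B_i/t$ so that both factors are at most 1. Lemma~\ref{le:PF} gives $D,E>0$ with $\sum_iA_iDA_i\le D$ and $\sum_iB_iEB_i\le E$. Put $F=\sum_iF_D(A_i)$ and $F'=\sum_iF_E(B_i)$. Then $D(\one-F)+(\one-F)D=2(D-\sum_iA_iDA_i)$, and hence
\begin{equation}
\one-F=2\int_0^\infty e^{-tD}\Big(D-\sum_iA_iDA_i\Big)e^{-tD}\,dt\ge0\;.
\end{equation}
Similarly $\one-F'\ge0$. By Lemma~\ref{le:key}, every term on the right of
\begin{equation}
2(\one-X)=(\one-F)\otimes\one+\one\otimes(\one-F')+\sum_i\Sigma(A_i,B_i)\label{eq:total}
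\end{equation}
is separable. For $\one+X$, replace $B_i$ by $-B_i$. Q.E.D.

Equations (\ref{eq:dec}) and (\ref{eq:total}) give the decomposition explicitly, using only matrix diagonalizations and arithmetic. Since $|\mathcal V|\le(N^2+M^2)/2$, it has at most $2+L(N+M)(N^2+M^2)/2$ product terms.

For anticorrelated states the inequality (\ref{eq:crit}) is also necessary.

\begin{theorem}\label{th:exact}
Let $\rho$ be an anticorrelated state on $\mathbb C^N\otimes\mathbb C^N$. Write $-\mathcal C=\sum_{i=1}^l\vec r_i\vec r_i^{\,\T}$ and define $A_i$ by Eq.~(\ref{eq:AB}). The following are equivalent:
\begin{enumerate}
\item $\rho$ is separable;
\item $\rho$ is PPT;
\item $\Lambda(\mathbf A)\le1$.
\end{enumerate}
When they hold, Eqs.~(\ref{eq:X}), (\ref{eq:dec}) and (\ref{eq:total}) express $\rho$ as a mixture of at most $2lN^3+2$ product states.
\end{theorem}

\pf Separable states are PPT. Since $\rho_A=\rho_B$, we have $X=\sum_iA_i\otimes A_i$. So PPT means $\one-\sum_iA_i\otimes A_i^\T\ge0$, which is condition 3. Finally, condition 3 implies separability by Theorem~\ref{th:fact} with $\mathbf B=\mathbf A$. Q.E.D.

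On this family, separability is thus decided by $N^2$ explicit polynomial inequalities: the elementary symmetric functions of the eigenvalues of $\rho^{\T_B}$ must be nonnegative. The equivalence of separability and PPT extends to all states obtained from the family by invertible local filters.

For a general Hermitian $X$ we choose the best factorization. Define
\begin{equation}
\gamma(X)=\min\Big\{\sqrt{\Lambda(\mathbf A)\Lambda(\mathbf B)}:X=\sum_iA_i\otimes B_i,\ A_i,B_i\text{ Hermitian}\Big\}\;.
\end{equation}

\begin{theorem}\label{th:gamma}
The minimum $\gamma(X)$ is attained and is the value of a semidefinite program of polynomial size. If $\gamma(X)\le1$, then $\one\pm X$ are separable. If $X\ne0$ has operator Schmidt rank $l$, then
\begin{equation}
\|X\|_\infty\le\gamma(X)\le l^{\frac12-\frac1p}\|X\|_p\qquad(2\le p\le\infty)\;.\label{eq:sandwich}
\end{equation}
\end{theorem}

\pf Write $X=\sum R_{\mu\nu}\,g_\mu\otimes h_\nu$ in orthonormal bases of the Hermitian matrices. Decompositions of $X$ correspond to real factorizations $R=UV^\T$. The pairs $G=UU^\T$, $H=VV^\T$ that occur are exactly those satisfying the first constraint below. By rescaling, we may replace the geometric mean in $\gamma$ by the arithmetic mean. So $\gamma(X)$ is the minimum of $(\alpha+\beta)/2$ subject to
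\begin{equation}
\begin{pmatrix}G&R\\R^\T&H\end{pmatrix}\ge0\;,\quad
\sum G_{\mu\nu}\,g_\mu\otimes g_\nu^\T\le\alpha\one\;,\quad
\sum H_{\mu\nu}\,h_\mu\otimes h_\nu^\T\le\beta\one\;.
\end{equation}
Taking $K\propto\one$ in Eq.~(\ref{eq:var}) gives $\Tr G\le N\alpha$ and $\Tr H\le M\beta$, so the minimum is attained. By Theorem~\ref{th:fact}, $\gamma(X)\one\pm X$ are separable, and hence positive. This proves the second assertion and the lower bound.

For the upper bound, let $\mathcal W_N$ be the convex hull of the real positive semidefinite matrices $(W_K)_{\mu\nu}=\Tr[g_\mu Kg_\nu K]$, where $K\ge0$ and $\Tr K^2=1$. The eigenvalues of $W_K$ are the pairwise products of those of $K$. Hence $\|W\|_2\le1$ on the compact set $\mathcal W_N$. Equation (\ref{eq:var}) reads $\Lambda(\mathbf A)=\max_{W\in\mathcal W_N}\Tr[WG]$. The minimax theorem \cite{Sion} gives
\begin{align}
\gamma(X)&=\max_{W\in\mathcal W_N,\,W'\in\mathcal W_M}\ \inf_{G,H}\tfrac12\big(\Tr[WG]+\Tr[W'H]\big)\nonumber\\
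&\le\max_{W,W'}\|W^{1/2}R\,W^{\prime1/2}\|_1\;.
\end{align}
For the last step, take a singular value decomposition $W^{1/2}RW^{\prime1/2}=O_1SO_2^\T$ and use $U=W^{-1/2}O_1S^{1/2}$, $V=W^{\prime-1/2}O_2S^{1/2}$. If $W$ or $W'$ is singular, first add $\varepsilon\one$ to both and then let $\varepsilon\to0$.

Fix $W,W'$ and extend $\Theta(X)=W^{1/2}RW^{\prime1/2}$ linearly to all complex $X$. H\"older's inequality gives
\begin{equation}
\|\Theta(X)\|_1\le\|W^{1/2}\|_4\|R\|_2\|W^{\prime1/2}\|_4\le\|X\|_2\;.
\end{equation}
Also, $\|\Theta(X)\|_2^2=\Tr[R^\dagger WRW']$ is a convex combination of numbers
\begin{equation}
\Tr[X^\dagger(K\otimes K')X(K\otimes K')]\le\|X\|_\infty^2\,\|K\otimes K'\|_2^2=\|X\|_\infty^2\;.
\end{equation}
Riesz--Thorin interpolation for Schatten classes \cite{Simon} now gives $\|\Theta(X)\|_q\le\|X\|_p$ with $1/q=1/2+1/p$. Since $\Theta(X)$ has rank at most $l$, we have $\|\Theta(X)\|_1\le l^{1-1/q}\|\Theta(X)\|_q$. Q.E.D.

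So $\gamma(X)\le1$ is sufficient for both $\one\pm X$ to be separable, and $\gamma(X)\le\sqrt l$ is necessary. The case $p=\infty$ of Eq.~(\ref{eq:sandwich}) is a form of Pisier's theorem that an $l$-dimensional operator space is within completely bounded distance $\sqrt l$ of $OH_l$ \cite{Pisier}. The weighted inner products $W_K$ also appear in Beigi's maximal correlation \cite{Beigi}.

The next theorem, proved in the Appendix, shows that the sign condition in Theorem~\ref{th:exact} cannot be relaxed by even one eigenvalue. It also shows that small $l$ alone does not permit an efficient exact test, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{th:hard}
Deciding separability of a state with entries in $\mathbb Q(i)$ is NP-hard, under polynomial-time Turing reductions, on each of the following classes:
\begin{enumerate}
\item[(a)] exchange-invariant states for which $\mathcal C$ has at most one positive eigenvalue;
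\item[(b)] states with $\operatorname{rank}\mathcal C\le3$, that is, of operator Schmidt rank at most four.
\end{enumerate}
\end{theorem}

\subsection{Applications}

\subsubsection{Example I: The relation with the known sufficient criteria}

For a state in normal form, the singular value decomposition of $\mathcal T$ gives $X=-\frac{NM}4\sum_i\tau_i(\vec u_i\cdot\vec\lambda)\otimes(\vec v_i\cdot\vec\sigma)$. A unit vector $\vec u$ satisfies $\|\vec u\cdot\vec\lambda\|_\infty^2\le2(N-1)/N$. Splitting each $\tau_i$ equally between the factors and using $\Lambda(\mathbf A)\le\sum_i\|A_i\|_\infty^2$, we get
\begin{equation}
\gamma(X)\le\tfrac12\sqrt{NM(N-1)(M-1)}\;\|\mathcal T\|_1\;.
\end{equation}
Corollary 2 of Ref.~\cite{LQ}, which is de Vicente's sufficient condition, requires the right side to be at most 1. It is therefore contained in Theorem~\ref{th:gamma}.

\begin{corollary}\label{co:ball}
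Let $X$ be Hermitian of operator Schmidt rank at most $l$, and let $2\le p\le\infty$. If $\|X\|_p\le l^{1/p-1/2}$, then $\one-X$ is separable. For $l=d^2$ and $N,M\ge d$, this radius cannot be increased.
\end{corollary}

\pf The first claim follows from Theorem~\ref{th:gamma}. Let $\mathbb F$ be the swap on $\mathbb C^d\otimes\mathbb C^d$, padded with zeros. It has operator Schmidt rank $d^2$ and $\|\mathbb F/d\|_p=d^{2/p-1}$. For $t>1$, the operator $\one-t\mathbb F/d$ is not PPT. Q.E.D.

Since the operator Schmidt rank is at most $\min(N,M)^2$, Corollary~\ref{co:ball} contains the balls of Ref.~\cite{GB} and the radius $1/\min(N,M)$ of Ref.~\cite{RW}. At fixed $l$, it improves the latter by the unbounded factor $\min(N,M)/\sqrt l$.

The weights $D,E$ in Lemma~\ref{le:key} are essential. With $D=E=\one$ we have $\Sigma(A,B)=(A\otimes\one-\one\otimes B)^2$. This gives only the elementary test in which $\|\sum_iA_i^2\|_\infty$ replaces $\Lambda(\mathbf A)$. For $A_i=|0\rangle\langle i|+|i\rangle\langle0|$, $i=1,\dots,n$, that norm is $n$. In contrast $\Lambda(\mathbf A)=\sqrt n$, with eigenvector $D=\operatorname{diag}(\sqrt n,1,\dots,1)$.

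\subsubsection{Example II: The PPT criterion for two equal spins}

Reference \cite{LQ} recovers the sufficiency of PPT for two qubits in normal form. The same conclusion holds for every spin $j$, with spin operators $J_1,J_2,J_3$.

\begin{corollary}
Let $t$ be any real $3\times3$ matrix, with singular values $\tau_1,\tau_2,\tau_3$. A state $\rho\propto\one+\sum_{a,b}t_{ab}J_a\otimes J_b$ of two spin-$j$ particles is separable if and only if it is PPT, and if and only if
\begin{equation}
\one+\sum_a\tau_aJ_a\otimes J_a\ge0\;.\label{eq:spin}
\end{equation}
\end{corollary}

\pf Local rotations multiply $t$ on either side by elements of SO(3), and partial transposition multiplies it by a reflection. These operations preserve separability. They also preserve the property that an operator and its partial transpose are both positive. So we may pass to the operator $\one-\sum_a\tau_aJ_a\otimes J_a$. With $A_a=\sqrt{\tau_a}J_a$, positivity of its partial transpose gives $\Lambda(\mathbf A)\le1$, and this gives separability by Theorem~\ref{th:fact}. Since $J_a^\T=-e^{i\pi J_2}J_ae^{-i\pi J_2}$, the condition $\Lambda(\mathbf A)\le1$ is Eq.~(\ref{eq:spin}). Q.E.D.

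For $j=1/2$ this is the known octahedron $\tau_1+\tau_2+\tau_3\le4$ \cite{HH}. For $j=1$ take $(J_a)_{bc}=-i\epsilon_{abc}$. The map $\Psi$ commutes with conjugation by diagonal sign matrices, so its top eigenvector $K\ge0$ may be taken diagonal. On diagonal matrices $\Psi$ acts as the symmetric $3\times3$ matrix with zero diagonal and off-diagonal entries $\tau_3,\tau_2,\tau_1$. The criterion becomes
\begin{equation}
\tau_1^2+\tau_2^2+\tau_3^2+2\tau_1\tau_2\tau_3\le1\;.
\end{equation}

\subsubsection{Example III: Werner states and their anisotropic deformations}

The Werner state has $\mathcal T=\frac{2(N\phi-1)}{N(N^2-1)}\one$ with $-1\le\phi\le1$, and it is anticorrelated for $\phi\le1/N$. Since $\sum_\mu\lambda_\mu^2=\frac{2(N^2-1)}N\one$, the identity is an eigenvector of $\Psi$ and $\Lambda(\mathbf A)=1-N\phi$. Theorem~\ref{th:exact} returns Werner's threshold $\phi\ge0$. The decomposition does not use the simplex conjecture of Ref.~\cite{LQ}; for Werner states themselves, unconditional decompositions were already known \cite{UKB}.

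These states form a single ray in the cone $\mathcal T=\mathcal T^\T\le0$, which has dimension $N^2(N^2-1)/2$. Theorem~\ref{th:exact} treats the whole cone. For every real positive semidefinite matrix $G$, a state
\begin{equation}
\rho=\frac1{N^2}\Big(\one-\sum_{\mu,\nu}G_{\mu\nu}\lambda_\mu\otimes\lambda_\nu\Big)
\end{equation}
is separable exactly when $\sum G_{\mu\nu}\lambda_\mu\otimes\lambda_\nu^\T\le\one$. For $-1<\phi<1/N$ the Werner state has $\rho>0$ and $\mathcal C<0$, so all nearby exchange-invariant states are anticorrelated. This justifies the parameter count in the Introduction. It also shows that the family contains relatively open sets of both separable and entangled states.

\section{Discussion}

A factorization of the correlation matrix need not consist of Bloch vectors in order to certify separability. One eigenvalue inequality suffices, and the product states can then be written down. For anticorrelated states this gives a necessary and sufficient criterion in every dimension, while one positive covariance eigenvalue already makes the problem NP-hard. For general states the criterion is only sufficient, but it yields separable neighbourhoods whose size does not depend on the dimension. States of operator Schmidt rank two are always separable and rank four is NP-hard. The complexity at rank three is left open.

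\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{S\arabic{lemma}}
\section*{Appendix: Proof of Theorem \ref{th:hard}}

As in Refs.~\cite{Gurvits,Gharibian}, we pass through a weak membership problem. A related reduction from graph colouring appears in Ref.~\cite{LW}. The matrices $\Gamma,\Gamma'$ below are those used for diagonally invariant states in Refs.~\cite{JM,SN}.

Let $\mathcal K_n\subset\mathbb R^{n(n-1)/2}$ be the convex hull of the points $(\cos(\theta_x-\theta_y))_{x<y}$, $\theta\in\mathbb R^n$. We identify a point of this space with a real symmetric matrix of unit diagonal.

\begin{lemma}\label{le:S1}
The following task is NP-hard under Turing reductions: given a rational point $C$ and a rational $\delta\in(0,1]$, assert correctly either that $C\notin\mathcal K_n$ or that $C$ is within Euclidean distance $\delta$ of $\mathcal K_n$.
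\end{lemma}

\pf Setting $\theta_y=\theta_x$ or $\theta_y=\theta_x+\pi$, and averaging over all other angles, shows that $\mathcal K_n$ contains every signed coordinate vector. So $\mathcal K_n$ lies between the balls of radii $1/n$ and $n$ about the origin. For a convex body with known inner and outer balls, an oracle for the stated task allows a linear function to be minimized to any additive accuracy in polynomial time. This is the Yudin--Nemirovskii theorem \cite[Sec.~4.3]{GLS}. It remains to show that this minimization is hard.

Given a graph, complete each edge to a triangle with its own new vertex. Let $n$ be the total number of vertices. The sum over these triangles
\begin{equation}
h(\theta)=\sum_{xyz}|e^{i\theta_x}+e^{i\theta_y}+e^{i\theta_z}|^2
\end{equation}
is an affine function of the cosines. If the graph is 3-colourable, its minimum is 0.

Conversely, suppose $h(\theta)\le\eta^2$ with $\eta=1/(10n)$. The angular distance $\alpha\in[0,\pi]$ along any edge satisfies $|2\cos(\alpha/2)-1|\le\eta$, and so $|\alpha-2\pi/3|\le2\eta$. In each connected component, rotate one angle to 0. Following a spanning tree, each $\theta_x$ is within $2n\eta$ of $2\pi c_x/3$ modulo $2\pi$, for some $c_x\in\mathbb Z_3$. Since $4n\eta+2\eta<2\pi/3$, adjacent vertices have different $c_x$. Thus the minimum exceeds $\eta^2$ when the graph is not 3-colourable. Q.E.D.

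For an operator $\rho$ on $\mathbb C^n\otimes\mathbb C^n$, put
\begin{equation}
\Gamma(\rho)_{xy}=\langle xx|\rho|yy\rangle\;,\qquad\Gamma'(\rho)_{xy}=\langle xy|\rho|yx\rangle\;.
\end{equation}
Let $\mathbb J$ be the all-ones matrix, $\Delta=\operatorname{diag}(1,\dots,n)$, $\Omega=\Delta\otimes\one-\one\otimes\Delta$, and $\Pi=\sum_x|xx\rangle\langle xx|$.

\begin{lemma}\label{le:S2}
Let $0<\varepsilon\le1$, $\kappa=4n^8/\varepsilon$, and $\rho=\rho_0+\kappa\Omega^2+\rho_1$. Assume that:
\begin{itemize}
\item $\rho_0$ is Hermitian, its entries have modulus at most $3$, and its diagonal entries equal $1+\varepsilon$;
\item $\Gamma(\rho_0)=\mathbb J+\varepsilon\one$ and $\Gamma'(\rho_0)=C+\varepsilon\one$;
\item $\rho_1$ is separable and $\Gamma(\rho_1)=\Gamma'(\rho_1)=0$.
\end{itemize}
If $C\in\mathcal K_n$, then $\rho$ is separable. If $\rho$ is separable, then $C$ is within distance $5n\sqrt\varepsilon$ of $\mathcal K_n$.
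\end{lemma}

\pf Suppose $C\in\mathcal K_n$. Represent it by a distribution of $\theta$ that is symmetric under $\theta\to-\theta$. Let $\omega$ be the average of $|u\rangle\langle u|\otimes|\bar u\rangle\langle\bar u|$, where $u_x=e^{i\theta_x/2}$. Then $\Gamma(\omega)=\mathbb J$ and $\Gamma'(\omega)=C$. The remainder $\Xi=\rho_0-\omega-\varepsilon\one$ has zero diagonal and $\Gamma(\Xi)=\Gamma'(\Xi)=0$. It is a sum of at most $n^4/2$ terms $z|ab\rangle\langle cd|+\text{h.c.}$ with $|z|\le4$. In each term, at most one of $|ab\rangle,|cd\rangle$ and at most one of $|ad\rangle,|cb\rangle$ lies in the range of $\Pi$.

If $a\ne c$ and $b\ne d$, then for all $\alpha,\beta>0$ the operator
\begin{align}
&z|ab\rangle\langle cd|+\bar z|cd\rangle\langle ab|+|z|\big(\alpha|ab\rangle\langle ab|+\alpha^{-1}|cd\rangle\langle cd|\big)\nonumber\\
&\qquad+|z|\big(\beta|ad\rangle\langle ad|+\beta^{-1}|cb\rangle\langle cb|\big)\label{eq:absorb}
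\end{align}
is separable. Indeed, it is the average of $|z|\,|\psi\rangle\langle\psi|$ over $\zeta^4=1$, where
\begin{equation}
|\psi\rangle=\big(p|a\rangle+\zeta p^{-1}|c\rangle\big)\otimes\big(q|b\rangle+\bar\zeta e^{-i\arg z}q^{-1}|d\rangle\big)
\end{equation}
and $p,q>0$ satisfy $\alpha=p^2q^2$, $\beta=p^2/q^2$. If $a=c$ or $b=d$, the first line of Eq.~(\ref{eq:absorb}) is already a positive product operator.

Put $\eta=\varepsilon/(2n^4)$. Choose $\alpha,\beta\in\{\eta,\eta^{-1}\}$ so that the vectors in the range of $\Pi$ receive weight $\eta$. Nonnegative diagonal operators are separable, so summing over the terms shows that $\Xi+\varepsilon\Pi+\kappa(\one-\Pi)$ is separable. Since $\Omega^2$ is diagonal and $\Omega^2\ge\one-\Pi$, the operator $\rho=\omega+\rho_1+\Xi+\varepsilon\one+\kappa\Omega^2$ is separable.

Conversely, let $\rho=\sum_k|u^k\rangle\langle u^k|\otimes|w^k\rangle\langle w^k|$. Define vectors indexed by $k$,
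\begin{equation}
s_x=(u^k_xw^k_x)_k\;,\qquad s'_x=(u^k_x\bar w^k_x)_k\;.
\end{equation}
Their Gram matrices are $\mathbb J+\varepsilon\one$ and $C+\varepsilon\one$, and corresponding components have equal moduli. Let $\theta^k_x$ be the phase of $(s'_x)_k$, and put $t_x=(|(s_1)_k|e^{i\theta_x^k})_k$. Then
\begin{equation}
\|s'_x-t_x\|^2\le\|s_x-s_1\|^2\le2\varepsilon\;,\qquad\|s'_x\|^2=\|t_x\|^2=1+\varepsilon\;.
\end{equation}
The matrix $\hat C_{xy}=\operatorname{Re}\langle t_x,t_y\rangle/(1+\varepsilon)$ belongs to $\mathcal K_n$. For $x\ne y$,
\begin{equation}
|C_{xy}-\hat C_{xy}|\le2\sqrt{2\varepsilon(1+\varepsilon)}+\varepsilon\le5\sqrt\varepsilon\;,
\end{equation}
which gives the stated distance. Q.E.D.

\medskip
\noindent{\bf Proof of Theorem \ref{th:hard}:} Take an input $(C,\delta)$ of Lemma~\ref{le:S1}. We may assume $|C_{xy}|\le1$, since otherwise $C\notin\mathcal K_n$. Put $\varepsilon=(\delta/5n)^2$. We construct $\rho$ as in Lemma~\ref{le:S2} in two ways.

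(a) With $O=\mathbb J-\one$, let $\rho_1=0$ and
\begin{equation}
\rho_0=(1+\varepsilon)\one+O\otimes O-\sum_{x\ne y}(1-C_{xy})|xy\rangle\langle yx|\;.
\end{equation}
The hypotheses of Lemma~\ref{le:S2} hold, and $\rho$ is exchange invariant. On the codimension-two subspace $\Tr Y=\Tr[OY]=0$,
\begin{equation}
\Tr[\rho\,(Y\otimes Y)]=-2\kappa(\Tr[\Delta Y])^2-\sum_{x\ne y}(1-C_{xy})|Y_{xy}|^2\le0\;.
\end{equation}
So this form has at most two positive eigenvalues.

(b) Let $\rho_0=A_1\otimes B_1+A_2\otimes B_2$, where
\begin{align}
A_1&=\tfrac12\big(\mathbb J+C-(1-\varepsilon)\one\big)\;,& B_1&=\mathbb J+\one\;,\\
(A_2)_{xy}&=-\tfrac i2\operatorname{sgn}(y-x)(1-C_{xy})\;,& (B_2)_{xy}&=i\operatorname{sgn}(y-x)\;.
\end{align}
The off-diagonal entries of $\Gamma(\rho_0)$ and $\Gamma'(\rho_0)$ are $\frac12(1+C_{xy})\pm\frac12(1-C_{xy})$, as required. Put
\begin{equation}
\rho_1=\kappa\,\Omega(\one\otimes\mathbb J)\Omega=\kappa\sum_x|x\rangle\langle x|\otimes(x\one-\Delta)\mathbb J(x\one-\Delta)\;.
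\end{equation}
The remaining hypotheses of Lemma~\ref{le:S2} hold as well, and
\begin{equation}
\rho=(A_1+\kappa\Delta^2)\otimes B_1-\kappa\Delta\otimes(\Delta B_1+B_1\Delta)+\kappa\one\otimes\Delta B_1\Delta+A_2\otimes B_2
\end{equation}
has operator Schmidt rank at most four.

In both cases $\rho$ is computed in polynomial time. If it is not positive semidefinite, then $C\notin\mathcal K_n$. Otherwise $\rho/\Tr\rho$ belongs to the stated class by Observation~\ref{ob}. By Lemma~\ref{le:S2}, deciding its separability solves the task of Lemma~\ref{le:S1}. Q.E.D.

\end{document}
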